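# Bonahon–Siebenmann families are detected on the canonical component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paoluzzi and Porti proved that a Bonahon–Siebenmann family of Conway spheres of a hyperbolic link in $S^3$ is detected by an ideal point of some curve of $SL_2(\mathbb C)$-characters. We prove that the curve can be taken in the canonical component. We also extend the theorem to links in arbitrary closed orientable 3-manifolds, where the family may contain non-separating spheres and Euclidean turnovers, and we determine the exceptions exactly. The ideal point is a limit of hyperbolic cone structures, which we construct from the geometric pieces of the orbifold.

## 1. Results

Let $L$ be a hyperbolic link in a closed connected oriented 3-manifold $N$. Let $M$ be its exterior and $X(M)$ its $SL_2(\mathbb C)$-character variety. A *canonical component* of $X(M)$ is an irreducible component containing the character of a lift of the complete holonomy.

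A surface $S\subset M$ is *detected* by an ideal point of a curve in $X(M)$ if it is dual to the Culler–Shalen action [CS]. This means that, for some equivariant map from $\widetilde M$ to the tree, the preimage of the edge midpoints projects to $S$ with each component replaced by one or more parallel copies.

Assign an order $n_K\ge2$ to each component $K$ of $L$, and let $\mathcal O$ be the resulting orbifold. We assume that $\mathcal O$ is irreducible, which is automatic for $N=S^3$. Let $F$ be its Bonahon–Siebenmann family [BS], and put $F'=F\cap M$. Since $M$ is hyperbolic, $F$ contains no torus. Its members are Conway spheres $S^2(2,2,2,2)$, also called pillowcases, or Euclidean turnovers.

### Previous work

The best general result I know is the following.

**Theorem (Paoluzzi–Porti [PP]).** *If $N=S^3$ and $F\neq\emptyset$, then $F'$ is detected by an ideal point of some curve in $X(M)$.*

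Their curve comes from a dimension count, which does not identify the component containing it. Related results are:

- Tillmann [Ti] detects surfaces using mutation.
- Wang detects certain punctured JSJ tori [W1, W2], and detects Conway spheres at real ideal points under deformation-theoretic hypotheses on the two tangles [W3].
- Dunfield [Du] gives individual examples of ideal points with fourth and sixth roots of unity.
- Every connected essential surface is detected in $SL_n(\mathbb C)$ for some $n$ [FKN].
- The opening of pillowcase and turnover cusps in limits of cone manifolds is familiar from the orbifold theorem [BLP, CHK]. In the opposite direction, Porti [Po] regenerates cone structures from a closed Seifert orbifold over a polygon. There $F=\emptyset$.

### What is new

A *semi-fibre* is a connected surface that splits $M$ into two twisted $I$-bundles.

**Theorem A.** *Suppose $F\ne\emptyset$, and let $X_0$ be a canonical component of $X(M)$. Then $F'$ is detected by an ideal point of a curve in $X_0$ if and only if $F'$ is neither a fibre nor a semi-fibre of $M$.*

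*In particular, every nonempty Bonahon–Siebenmann family of a hyperbolic link in $S^3$ is detected on the canonical component.*

Call a piece of $\mathcal O$ cut along $F$ a *main piece* if it is hyperbolic, or Seifert fibred with hyperbolic base. The other pieces are $I$-bundles. Call a component of $L$ a *ring* if it lies in the interior of a twisted $I$-bundle piece.

**Theorem B.** *Suppose $F\neq\emptyset$ and there is a main piece. For every small $\delta>0$, the pair $(N,L)$ has a hyperbolic cone structure with angle $\pi$ along the rings and angle $2\pi/n_K-\delta$ along every other component $K$. As $\delta\to0$:*

1. *On each main piece the holonomy converges, up to conjugacy, to that of the complete structure or of the circumscribed base polygon of §2.3.*
2. *The lifted characters converge to an ideal point of a curve in a canonical component, and this ideal point detects $F'$.*
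3. *If there are no twisted $I$-bundle pieces, $K$ has length $|K\cap F|\log(1/\delta)+O(1)$.*

**Corollary C.** *Let $K\subset S^3$ be a hyperbolic knot whose Bonahon–Siebenmann family for $n_K=2$ has $k\geq1$ members. The canonical curve has an ideal point at which the meridian has trace $0$ and the trace of the longitude has a pole. If $A_0(\mathsf M,\mathsf L)$ is the corresponding $\mathbb Q$-irreducible factor of the A-polynomial, then $(\mathsf M^2+1)^{2k}$ divides its leading coefficient in $\mathsf L$.*

The whole family cannot be replaced by one of its members in Theorem A.

**Proposition D.** *There is a hyperbolic knot in $S^3$ whose Bonahon–Siebenmann family has three members, none of which is detected by itself on a canonical component.*

I do not decide whether every individual Conway sphere is detected on some other component.

The choice of limiting representations comes from [PP]. The circumscribed polygon, and the fact that the fibre opens up as a translation through its incentre, come from [Po]. The rescaling in §5 is Danciger's half-pipe limit [Da]. No theorem of these three papers is assumed. The central point is Lemma 2: one first-order identity both solves the gluing equations and makes the region between two pieces positively oriented.

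## 2. Preliminaries

### 2.1 Quoted results

Besides the toric splitting [BS], the orbifold theorem [BLP] and basic facts on trees [CS, CM, Se], we use the following.

- **(R1)** (Thurston; [CS, Prop. 3.2.1].) Let $Y$ be a compact orientable 3-manifold with $b$ boundary tori. Let $\rho:\pi_1Y\to SL_2(\mathbb C)$ be irreducible and non-central on each boundary torus. Then $X(Y)$ has dimension at least $b-3\chi(Y)$ at the character of $\rho$.
- **(R2)** (Weil, Garland [Ga].) For a lattice in $PSL_2(\mathbb C)$, an $\mathfrak{sl}_2(\mathbb C)$-valued cocycle along which $\operatorname{tr}^2$ of every parabolic element is stationary is a coboundary.
- **(R3)** (Hodgson–Kerckhoff [HK], Kojima [Ko].) At a lifted holonomy of a hyperbolic cone structure on $(N,L)$ with angles at most $\pi$, the variety $X(M)$ is smooth and the meridian traces are local coordinates. The structure deforms continuously, with decreasing angles, to the complete structure. Consequently its character lies on a canonical component.
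- **(R4)** (Troyanov [Tr].) A spherical cone metric on $S^2$ cannot have exactly one cone point. If it has two, and one has angle $\theta\notin2\pi\mathbb Z$, it is the spherical suspension of a circle of length $\theta$.
- **(R5)** (Thurston, Culler [Cu].) The holonomy of a possibly incomplete hyperbolic structure on an orientable 3-manifold lifts to $SL_2(\mathbb C)$.

### 2.2 Pieces and necks

By the orbifold theorem, a piece that is not main is either a product $C\times[0,1]$ or a *twisted piece*
$$(C\times[0,1])/\big((x,t)\sim(\iota x,1-t)\big),$$
where $\iota$ is an orientation-reversing involution of $C$. The singular set has no vertices, so $\iota$ fixes no cone point, and $C$ is a pillowcase in the twisted case. Either $\iota$ is free, and $N$ contains a projective plane, or $\iota$ fixes a circle, which gives a ring of order 2.

From now on assume that there is a main piece; the other case is treated in §7. By minimality of $F$ there is no product piece, and each twisted piece is adjacent to a main piece.

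If there are no twisted pieces, put $\mathcal O^+=\mathcal O$. Otherwise let $\mathcal O^+$ be the double cover formed from two copies of the complement of the twisted pieces, joined by the products that cover those pieces. Let $\sigma$ be its deck involution. It permutes the main pieces freely, and we make all choices on main pieces $\sigma$-invariantly.

After inserting collars, $\mathcal O^+$ consists of main pieces joined by *necks* $C\times[0,1]$. Each $C$ is a quotient of the affine plane. After isotopy, the attaching maps are affine and the Seifert fibrations are linear on the boundary. Minimality of $F$ gives:

**(T)** *If both ends of a neck meet Seifert pieces, the two fibre slopes on $C$ are different.*

For a neck covering a twisted piece, equality would mean that $\iota$ preserves the fibration, which would then extend over that piece.

### 2.3 The limiting representations

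Let $P$ be a main piece and $\Gamma_P=\pi_1(P-L)$. If $P$ is hyperbolic, let $\rho_0:\Gamma_P\to PSL_2(\mathbb C)$ be induced by its complete holonomy.

Suppose $P$ is Seifert fibred with base $\Pi$. A curve parallel to a boundary circle of the underlying surface of $\Pi$ bounds a disc with at most one cone point. Otherwise its preimage would be a torus in $M$ that is $\pi_1$-injective in $\mathcal O$, contrary to the hyperbolicity of $M$.

So $\Pi$ is a polygon with mirrored sides and a centre $o$ of order $p\ge1$. Its vertices have angles $\pi/q_j$, $2\le q_j\le\infty$. We regard the boundary intervals of $\Pi$ as ideal vertices, with $q_j=\infty$. Two strands of $L$ of order 2 lie over each side, and a rational tangle lies over a neighbourhood of each finite vertex. The fibre over $o$ may be a component of $L$.

For $r>0$ define $\Phi_j(r)\in(0,\pi)$ by
$$\cosh r\,\sin(\Phi_j(r)/2)=\cos(\pi/2q_j).\tag{1}$$
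Two tangents to a circle of radius $r$, at points separated by the central angle $\Phi_j(r)$, meet at angle $\pi/q_j$. The sum $\sum\Phi_j(r)$ has negative derivative and decreases from $\sum(\pi-\pi/q_j)$ to $0$. The first value exceeds $2\pi/p$ because $\chi(\Pi)<0$. Hence there is a unique $r_0>0$ with $\sum\Phi_j(r_0)=2\pi/p$.

This gives $\Pi$ the structure of a *circumscribed polygon* with incentre $o$. Let $\rho_0$ be the induced representation of $\Gamma_P$ into $\operatorname{Isom}(\mathbb H^2)\subset PSL_2(\mathbb C)$. Choose an upward normal to $\mathbb H^2\subset\mathbb H^3$. Choose the upward direction on the fibres of the orbifold universal cover $\widetilde\Pi\times\mathbb R$ so that the two orientations correspond.

In both cases $\rho_0$ is irreducible. Let $\widehat P$ be the universal cover of $P-L$, completed by adding the lifts of the strands. A right-handed meridian of an oriented strand of order $n$ in $\widehat P$ acts under $\rho_0$ as the right-handed rotation by $2\pi/n$ about an oriented geodesic. This geodesic is the developed strand or, if the strand is a fibre, the corresponding normal to $\mathbb H^2$.

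Under a nearby representation the meridian has a nearby oriented axis and a complex rotation angle near $2\pi/n$. This angle does not depend on the lift or the orientation of the strand. We say that the representation has *deficit $\delta$* if all these angles equal $2\pi/n-\delta$. The oriented axes distinguish $\pi-\delta$ from $\pi+\delta$.

## 3. Deforming the representation of a piece

**Proposition 1.** *For each pillowcase $e\subset\partial P$ there is $\gamma_e\in\pi_1(e-L)$ such that the following holds. There is a holomorphic family $\rho_{\delta,w}$, defined for small complex $\delta$ and $w=(w_e)$, with $\rho_{0,0}=\rho_0$, with deficit $\delta$, and with*
$$\operatorname{tr}^2\rho_{\delta,w}(\gamma_e)=4+w_e.$$
*In the Seifert case, the upward regular fibre $h$ near $o$ acts as a translation along the upward normal at $o$, of complex length*
$$\eta=\delta\big(2/\sinh r_0+O(|\delta|+|w|)\big).\tag{2}$$

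### Proof for hyperbolic pieces

Choose $\gamma_e$ with $\rho_0(\gamma_e)$ a nontrivial parabolic, and lift $\rho_0$ by (R5). Let $d$ be the number of components of $L\cap P$ plus the number of pillowcases in $\partial P$. The meridian traces and the functions $\operatorname{tr}^2\gamma_e$ define a map from $\operatorname{Hom}(\Gamma_P,SL_2(\mathbb C))$ to $\mathbb C^d$.

Consider a cocycle in the kernel of its differential. It is a coboundary on each meridian subgroup, so it descends to the orbifold group of $P$. On the translation lattice of a cusp, the derivative of $\operatorname{tr}^2$ of $z\mapsto z+\tau$ is a constant times $\tau^2$, by the linearised commutation relation. At a pillowcase this constant vanishes because of $\gamma_e$. At a turnover it vanishes because $\tau$ is conjugate to $\zeta\tau$ for a root of unity with $\zeta^2\ne1$. By (R2) the cocycle is a coboundary. Thus the space of cocycles has dimension at most $d+3$.

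Let $m_e\in\{3,4\}$ be the number of cone points of a boundary component $e$. Then
$$-3\chi(P-L)=\tfrac32\sum(m_e-2)=\tfrac12\sum m_e+\sum(m_e-3).$$
This is the number of arcs of $L\cap P$ plus the number of pillowcases. By (R1) the representation variety has dimension at least $d+3$ at $\rho_0$. So it is smooth there, and our map is a submersion. A local section gives the family.

### Proof for Seifert pieces

**Notation.** Write $\mathbb R^{3,1}=\mathbb R^{2,1}\oplus\mathbb R$, with quadratic form $\langle x,x\rangle-z^2$ and $\langle x,x\rangle=1$ on $\mathbb H^2$. A vector $\xi\in\mathbb R^{2,1}$ defines the infinitesimal isometry
$$(x,z)\mapsto(z\xi,\langle\xi,x\rangle).\tag{3}$$
This identifies $\mathbb R^{2,1}\otimes\mathbb C$ with $\mathfrak{sl}_2(\mathbb C)$, where $\langle\xi,\xi'\rangle=2\operatorname{tr}(\xi\xi')$. The vector $o$ generates upward translation along the normal at $o$.

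Let $\nu_j$ be the vector orthogonal to the $j$th side with $\langle\nu_j,\nu_j\rangle=-1$ and $\langle\nu_j,o\rangle=\sinh r_0$. It generates the rotation about that side which moves the polygon upward. For $\langle\nu,\nu\rangle=-1$,
$$e^{\theta\nu}=\cos\tfrac\theta2+2\nu\sin\tfrac\theta2,\qquad e^{\eta o}=\cosh\tfrac\eta2+2o\sinh\tfrac\eta2 .$$

**Blocks.** Remove a fibred solid torus $W$ about the fibre over $o$. Cut the remainder along the preimages of the radii to the points of tangency. These preimages are discs, each meeting $L$ twice. We obtain a cyclic chain of blocks, one for each vertex of $\Pi$.

The group of the $j$th punctured disc is generated by meridians $a_j,b_j$ of two consecutive lifted strands over the $j$th side. Take $a_j$ to belong to the upper strand, and let both turn in the sense of $\nu_j$. Then
$$a_jb_j=h.$$
To check this, number the lifted strands over that side upward, with $b_j$ about strand $0$ and $a_j$ about strand $1$. Then $b_j$ carries the strip $[-1,0]$ to $[1,0]$, and $a_j$ carries this to $[1,2]$.

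Put $\theta=\pi-\delta$. Suppose $h\mapsto e^{\eta o}$ and $a_j\mapsto e^{\theta\nu}$, with $\eta$ small and $\nu$ near $\nu_j$. Then $b_j=a_j^{-1}h$ has angle $\theta$ exactly when $-\operatorname{tr}(e^{-\theta\nu}e^{\eta o})=2\cos(\theta/2)$, that is, when
$$\langle\nu,o\rangle\tanh(\eta/4)=\tan(\delta/2).\tag{4}$$
If instead $h\mapsto e^{\delta\xi}$ with $\xi$ bounded, the same trace condition gives
$$\langle\nu,\xi\rangle=2+O(\delta).\tag{5}$$

For complex $r$ near $r_0$, define $\eta=\eta(\delta,r)$ by $\tanh(\eta/4)=\tan(\delta/2)/\sinh r$. Then $\eta/\delta$ is holomorphic and equals $2/\sinh r$ at $\delta=0$. Equation (4) holds on the conic
$$Q_r=\{\nu:\langle\nu,\nu\rangle=-1,\ \langle\nu,o\rangle=\sinh r\}.$$
Complex rotations about the normal at $o$ act simply transitively on $Q_r$. If $\nu,\nu'\in Q_r$ differ by the angle $\Phi$, then
$$\langle\nu,\nu'\rangle=\sinh^2r-\cosh^2r\cos\Phi .\tag{6}$$

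On each block we construct a holomorphic deformation of $\rho_0$, of deficit $\delta$, with
$$h\mapsto e^{\eta o},\qquad a_j\mapsto e^{\theta\nu},\qquad a_{j+1}\mapsto e^{\theta\nu'},\qquad \nu,\nu'\in Q_r .$$
The angle $\Phi_j(\delta,w,r)$ from $\nu$ to $\nu'$ will satisfy $\Phi_j(0,0,r)=\Phi_j(r)$.

**An ideal vertex $e$.** The block group is $\langle a_j,b_j,a_{j+1},b_{j+1}\mid a_jb_j=a_{j+1}b_{j+1}\rangle$, so every angle $\Phi$ gives a representation. Take $\gamma_e=a_ja_{j+1}$. At $\delta=0$ its squared trace is $4\langle\nu,\nu'\rangle^2$. By (1) and (6), at $\Phi=\Phi_j(r)$ this equals 4 and has nonzero $\Phi$-derivative. So we can solve $\operatorname{tr}^2\gamma_e=4+w_e$ for $\Phi$.

**A finite vertex $c\in\mathbb H^2$, of angle $\pi/q$.** The block is a rational tangle, so its group is free on two meridians $\alpha,\beta$. Under $\rho_0$ they are half-turns about lines through $c$. Modulo $\alpha^2$ and $\beta^2$ we have $h=(\alpha\beta)^{\pm q}$.

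Send $\alpha$ to the rotation by $\theta$ about its original oriented axis. Send $\beta$ to the rotation by $\theta$ about the image of its oriented axis under $e^{\varepsilon c}$. For $\delta=0$, the image of $h$ is $e^{\pm2q\varepsilon c}$. Substitute $\varepsilon=\delta\zeta$. The image of $h$ becomes $e^{\delta\xi(\delta,\zeta)}$, where $\xi$ is holomorphic and
$$\xi(0,\zeta)=\xi(0,0)\pm2q\zeta c .$$
By (5), this parametrises the line $\{\xi:\langle\xi,\nu_j\rangle=\langle\xi,\nu_{j+1}\rangle=2\}$. Hence $\xi(0,\zeta_0)=2o/\sinh r_0$ for some $\zeta_0$. At that point $\partial_\zeta\langle\xi,\xi\rangle\neq0$, because $\langle o,c\rangle\ne0$.

Solve $\langle\xi,\xi\rangle=(\eta/\delta)^2$ for $\zeta=\zeta(\delta,r)$. Then conjugate by a holomorphic family, equal to the identity at $(0,r_0)$, so that $\xi=(\eta/\delta)o$. Equation (4) shows that $\nu,\nu'\in Q_r$ for $\delta\ne0$, and hence also for $\delta=0$. At $\delta=0$ the representation is conjugate to $\rho_0$, so $\langle\nu,\nu'\rangle=\cos(\pi/q)$. By (6) the angle is $\Phi_j(r)$.

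**Closing up.** Conjugate the blocks successively by complex rotations about the normal at $o$, so that they agree on common discs. Send a loop $\gamma_o\subset\partial W$ running once around $o$ to the rotation by $\sum\Phi_j(\delta,w,r)$. By van Kampen's theorem this defines a representation of $\pi_1(P-W-L)$.

Let $n$ be the order of the core of $W$, with $n=1$ if the core is not in $L$. The meridian of $W$ is $\gamma_o^{p/n}h^k$ for some integer $k$. Its complex rotation angle is a holomorphic function of the form
$$(p/n)\sum\Phi_j(\delta,w,r)+O(\delta).$$
We need this to be $2\pi$ if $n=1$, and $2\pi/n-\delta$ otherwise. This holds at $(0,0,r_0)$, where the $r$-derivative is nonzero. Solving for $r=r(\delta,w)$ gives the family and (2). ∎

## 4. Matching across the necks

Consider a neck $C\times[0,1]$ with ends $e$ and $\bar e$. Orient $C$ as the boundary of the piece at $e$, and orient the strands from $e$ to $\bar e$.

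Write $C$ as the double of a Euclidean polygon in the $(X,Y)$-plane, with vertices $x_1,\dots,x_m$ in counterclockwise order and $x_m=0$. Here $m$ is 3 or 4. For $m=4$ use the unit square, with $x_1=(1,0)$ and $x_3=(0,1)$. The corresponding right-handed meridians satisfy $\mu_1\cdots\mu_m=1$. Put $\theta_j=2\pi/n_j-\delta$ and $\lambda_j=e^{i\theta_j/2}$.

The rotation by $\theta_j$ about the geodesic from $u_j$ to $1/v_j$ is
$$\begin{pmatrix}\lambda_j&0\\0&\lambda_j^{-1}\end{pmatrix}
+\frac{\lambda_j-\lambda_j^{-1}}{1-u_jv_j}\begin{pmatrix}u_jv_j&-u_j\\ v_j&-u_jv_j\end{pmatrix}.\tag{7}$$
We normalise representations by $u_m=v_m=0$, and encode the other endpoints by real-linear maps $u,v:\mathbb R^2\to\mathbb C$:

- For $m=4$, require $u(x_j)=u_j$ and $v(x_j)=v_j$ for $j=1,3$.
- For $m=3$, require this for $j=1$, with $u$ a multiple of $X+iY$ and $v$ a multiple of $X-iY$.

Thus $u$ and $v$ range over complex vector spaces of dimension $m-2$, and $(\delta,u,v)$ determines the representation. Conjugation by $z\mapsto sz$ replaces $(u,v)$ by $(su,v/s)$. By (7), traces are holomorphic functions of $\delta$ and $u\otimes v$ near $u\otimes v=0$. Define the nondegenerate pairing
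$$[u,v]=i(u_Xv_Y-u_Yv_X).$$

**Lemma 2.** *There are a holomorphic germ $\Psi$ and a real constant $\kappa>0$ such that every representation of deficit $\delta$, near one with $\delta=0$ and $u\otimes v=0$, satisfies*
$$\delta=\Psi(u\otimes v)=\kappa[u,v]+O(|u\otimes v|^2).$$

*Proof.* By continuity, the product of the matrices (7) is $(-1)^mI$. Hence
$$\operatorname{tr}(\mu_3\cdots\mu_m\mu_1)=(-1)^m\,2\cos(\theta_2/2).$$
This is a holomorphic equation in $\delta$ and $u\otimes v$. We compute its linear part.

For $m=4$, to first order the left side is
$$2\cos\tfrac{3(\pi-\delta)}2+4i(u_1v_3-u_3v_1)=-3\delta+4[u,v],$$
and the right side is $\delta$. So $\kappa=1$.

For $m=3$ the equation is
$$2\cos\tfrac{\theta_1+\theta_3}2+2\cos\tfrac{\theta_2}2=4\sin\tfrac{\theta_1}2\sin\tfrac{\theta_3}2\,\frac{u_1v_1}{1-u_1v_1}.$$
Since $\sum\theta_j=2\pi-3\delta$, the left side is $3\delta\sin(\pi/n_2)+O(\delta^2)$. Also $u_1v_1=\frac12|x_1|^2[u,v]$. So again $\kappa>0$.

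The implicit function theorem gives $\Psi$. ∎

Apply Proposition 1 to all main pieces of $\mathcal O^+$, and let $w$ now denote all their parameters together. Conjugate the family at $e$ holomorphically into the above normal form, with its limiting cusp at $\infty$. Call this the *frame of $e$*, and call the coordinates $(u,v)$. Do the same at $\bar e$, where the limiting cusp is at $0$, obtaining $(u',v')$. At $(\delta,w)=0$,
$$(u,v)=(u^0,0),\qquad (u',v')=(0,v^0).$$
The maps $u^0$ and $v^0$ are equivariant for the two cusp groups, in the coordinates $z$ and $1/z$ respectively.

For a hyperbolic piece at $e$, the map $u^0$ is an orientation-preserving isomorphism. For a hyperbolic piece at $\bar e$, the map $v^0$ is an orientation-reversing isomorphism. For a Seifert piece, the corresponding map has real rank one, and its kernel is the fibre direction. By (T), $u^0$ and $v^0$ are never complex multiples of each other. Therefore
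$$[u^0,v^0]\ne0.\tag{8}$$

**Proposition 3.** *There is a holomorphic germ $w(\delta)$, with $w(0)=0$, with the following property. For small $\delta\neq0$, it is the unique small $w$ for which the representations at the two ends of every neck are conjugate. On each neck the conjugating map is unique. It is $z\mapsto sz$, where $s$ is holomorphic in $\delta$ and*
$$s=\frac{\delta}{\kappa[u^0,v^0]}+O(\delta^2).\tag{9}$$

*Proof.* For $\delta\ne0$, a conjugating map commutes with the image of $\mu_m$, which is not a half-turn. So it is diagonal. Conjugacy therefore implies, on every pillowcase neck,
$$[v,v']=0,\qquad[u,u']=0.\tag{10}$$
This is one equation for each variable $w_e$. We compute the $w$-differential at the origin.

Let $\partial$ be one of the partial derivatives in $w$. Lemma 2 gives $[u^0,\partial v]=0$, so $\partial v=au^0$ for a scalar $a$. Since $w_e=\operatorname{tr}^2\gamma_e-4$ is a holomorphic function of $u\otimes v$, we have $\partial w_e=ba$, with $b$ independent of the choice of $\partial$. Taking $\partial=\partial/\partial w_e$ shows that $b\ne0$. Hence
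$$d_w[v,v']=b^{-1}[u^0,v^0]\,dw_e .$$
In the same way, $d_w[u,u']$ is a nonzero multiple of $dw_{\bar e}$. By (8) and the implicit function theorem, (10) has a unique small solution $w(\delta)$.

Along this solution, $v=sv'$ and $u'=s'u$ for holomorphic functions $s,s'$ vanishing at $0$. This also holds on turnover necks, where the vector spaces are lines. Applying Lemma 2 at both ends gives
$$\Psi(s\,u\otimes v')=\delta=\Psi(s'\,u\otimes v').$$
By (8), the equation $\Psi(s\,u\otimes v')=\delta$ has a unique small solution $s$, and it satisfies (9). So $s=s'$, and $z\mapsto sz$ is a conjugacy. It is unique because $u\ne0$. ∎

Write $\rho_\delta$ for $\rho_{\delta,w(\delta)}$. The flat $PSL_2(\mathbb C)$-bundles on the main pieces now glue across the necks. If there are twisted pieces, the two uniqueness statements show that $w(\delta)$ is $\sigma$-invariant and that $\sigma$ lifts to an involution of the glued bundle. In all cases we obtain representations
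$$\rho_\delta:\pi_1M\to PGL_2(\mathbb C)$$
whose matrix entries are meromorphic at $\delta=0$.

*Remark.* With the lifts (7), the limit on a Conway sphere has $\operatorname{tr}\mu_j=0$ and $\operatorname{tr}\mu_j\mu_k=-2$, because all four meridians turn the same way about the cusp. This is the isolated singular point of the hypersurface in [PP, §4]. The arXiv version of [PP] works instead at the other three lifts of the same projective character.

## 5. Geometry of the pieces

Now let $\delta$ be real and small. Regard $\mathbb H^3$ as the space of future timelike rays in $\mathbb R^{3,1}$. A map $D$ into the future cone preserves orientation where $\det(D,\partial_1D,\partial_2D,\partial_3D)>0$.

For each boundary component $e$ of a main piece $P$, choose a decomposition $\tau_e$ into affine triangles whose vertices are the cone points. There are two triangles for a turnover and four for a pillowcase. In the Seifert case, choose them so that each triangle has a side on a fibre.

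Fix a lift of $e$ to $\widehat P$, and a future null vector $\omega_e$ representing its cusp. Define a $\rho_\delta$-equivariant map $f_e$ from this lift to $\mathbb R^{3,1}$, linear on each triangle, as follows. At $\delta=0$, send each vertex to the unit vector at which the axis of its meridian meets a fixed, sufficiently small horosphere about $\omega_e$. For nearby $\delta$, move these vectors real-analytically, keeping them on the axes.

**Proposition 4.** *For small $\delta>0$, the maps $f_e$ extend to a $\rho_\delta$-equivariant map of $\widehat P$ into the future cone. This map is linear on the simplices of a triangulation of $P$ that has $L\cap P$ as a subcomplex, and it has these properties.*

1. *Every tetrahedron is positively oriented.*
2. *The sum of dihedral angles is $2\pi$ at an interior edge not in $L$. It is $2\pi/n-\delta$ at an edge of order $n$ in $L$, and less than $2\pi$ at a boundary edge.*
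3. *Let $X,Y$ be positive affine coordinates on a triangle of $e$, and let $g=\omega_e+O(\delta)$. Then $\det(f_e,\partial_Xf_e,\partial_Yf_e,g)>0$ on that triangle for small $\delta>0$.*

*Proof.* We use triangulations that subdivide the $\tau_e$. It suffices to place one vertex of each orbit. Boundary vertices are placed by $f_e$, and vertices on $L$ must be placed on their axes. In both constructions below, the edges in $L$ point along their oriented axes. Once (1) is known, the angle sum at an interior edge is therefore congruent modulo $2\pi$ to its required value.

**Hyperbolic pieces.** At $\delta=0$, in the frame of $e$, the surface $f_e$ lies in a small horoball. It is a graph over $\mathbb C$, since its vertical projection is $u^0$. Truncate the complete structure along these surfaces, and triangulate the result by geodesic tetrahedra. All three properties hold at $\delta=0$. Move the vertices continuously with $\delta$. The properties persist by continuity and the congruence just noted.

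**Seifert pieces.** Put $S_\delta(x,z)=(x,z/\delta)$. The family $\rho_\delta$ is real-analytic, and $\rho_0$ preserves the splitting $\mathbb R^{2,1}\oplus\mathbb R$. So $S_\delta\rho_\delta S_\delta^{-1}$ converges to a representation of the form
$$\rho^*(\gamma)(x,z)=\big(\rho_0(\gamma)x,\ \pm z+\langle\xi_\gamma,x\rangle\big).$$
The sign records whether $\gamma$ preserves the direction of the fibres. By (2) and (3),
$$\rho^*(h)(x,z)=\Big(x,\ z+\frac{2\langle o,x\rangle}{\sinh r_0}\Big).\tag{11}$$
Thus $h$ translates every vertical line over $\mathbb H^2$ strictly upward.

Truncate $\Pi$ along the geodesic segments given by the $f_e$ at $\delta=0$. Triangulate $P$ and $\Pi$ so that the projection is simplicial, the triangles of $\Pi$ are geodesic, and the singular sets are subcomplexes. This is possible after subdivision, because the projection can be taken piecewise linear. Each tetrahedron then maps onto a triangle and has exactly one vertical edge. Represent the vertices of $\widetilde\Pi$ equivariantly by vectors $x\in\mathbb R^{2,1}$, using $f_e|_{\delta=0}$ on the boundary.

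Next we assign heights. Take a vertex $x$ in the polygon about $o$, and a fibred neighbourhood $U\subset P$ of the fibre over it. The group $\pi_1(U-L)$ acts on the corresponding fibre of $\widetilde\Pi\times\mathbb R$ through an infinite cyclic or infinite dihedral group. The kernel is normally generated by the squares of the meridians of horizontal strands, or by the meridian of the fibre itself if that fibre lies in $L$.

Under $\rho^*$, horizontal meridians act on the vertical line over $x$ as reflections, and the meridian of the fibre acts trivially on it. So the action on this line factors through the same cyclic or dihedral group. By (11), there is an equivariant increasing homeomorphism from the fibre to this line. Use it to give heights $z$ to the vertices over $x$, and place the orbit representatives at $(x,\delta z)$, with two exceptions.

- A vertex on a horizontal strand is placed at a real-analytic vector on its axis, equal to $(x,0)$ at $\delta=0$. After applying $S_\delta$, this vector converges to the unique point over $x$ fixed by the meridian under $\rho^*$. That point has the assigned height.
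- Boundary vertices are placed by $f_e$. Their limiting heights also increase along the fibres. Indeed, in each triangle of $\tau_e$ the fibres are parallel to the vertical side, and the endpoints of that side are covered by the previous case.

If the fibre over $o$ lies in $L$, its vertices $(o,\delta z)$ lie on its axis, as required.

After applying $S_\delta$, the resulting maps converge to a simplexwise linear map $D^*$. This map covers the developing map of $\Pi$ and is strictly increasing on vertical edges, hence on all fibres. So its tetrahedra are positively oriented, and it is locally injective away from $L$. This proves (1) for small $\delta>0$.

Under $D^*$, the tetrahedra make exactly one turn around a nonsingular interior edge, and less than one turn around a boundary edge. Around a horizontal edge of $L$, cut along the preimage of the mirror. The resulting fundamental fan of tetrahedra fills one side of a vertical plane. Around a vertical edge of order $n$, a fundamental fan covers a sector of angle $2\pi/n$. Both fans make less than one turn.

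Making exactly one turn, or less than one, persists for small $\delta$ and is unaffected by the linear map $S_\delta$. Together with the congruence, this proves (2).

For (3), apply $S_\delta$ to all four vectors. The limiting boundary triangle contains the vertical direction, and $S_\delta g$ is bounded. So the limit of the determinant depends on $g$ only through $\omega_e$. If $g$ is replaced by the inner vertex of an adjacent tetrahedron, the limit is negative, by the orientation of $D^*$. The cusp $\omega_e$ lies strictly on the other side of the truncating geodesic. So the limit for $g$ is positive. ∎

## 6. The cone structures

On a neck $C\times[0,1]$, identify the flat bundles at the two ends by Proposition 3. Put $f=f_e$ and $g=f_{\bar e}$, and define
$$D=(1-t)f+t\,g .$$
This map is equivariant, takes values in the future cone, and sends each strand into its axis. It is smooth on the prisms over a common subdivision of the two boundary triangulations. The construction is $\sigma$-invariant.

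**Lemma 5.** *For small $\delta>0$, the map $D$ has positive Jacobian on every closed prism.*

*Proof.* We have
$$\det(D,D_X,D_Y,D_t)=(1-t)^2J_0+t(1-t)J_1+t^2J_2,$$
where
$$J_0=\det(f,f_X,f_Y,g),\qquad J_2=\det(f,g_X,g_Y,g),$$
$$J_1=\det(f,f_X,g_Y,g)+\det(f,g_X,f_Y,g).$$
We show that all three are positive. Their signs are unchanged if $f$ or $g$ is multiplied by a positive constant.

Write vectors of $\mathbb R^{3,1}$ as Hermitian matrices $\left(\begin{smallmatrix}A&Z\\\bar Z&B\end{smallmatrix}\right)$, abbreviated $(A,B,Z)$. The point of upper half-space at height $y$ over $z$ is the ray through $(|z|^2+y^2,1,z)$. The cusp $\infty$ is $\omega=(1,0,0)$. The determinant giving the standard orientation is normalised by
$$\det\big((*,1,*),(*,0,Z_1),(*,0,Z_2),\omega\big)=\operatorname{Im}(\bar Z_1Z_2).$$

Up to positive constants, $f=(*,1,u^0)+O(\delta)$ in the frame of $e$, and $g=(1,*,\overline{v^0})+O(\delta)$ in the frame of $\bar e$. Here and below the estimates include first derivatives on each triangle of a fundamental domain.

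Up to a positive factor, the change from the frame of $\bar e$ to that of $e$ is $(A,B,Z)\mapsto(A,|s|^2B,\bar sZ)$. So in the frame of $e$,
$$g=\big(1+O(\delta),\ O(\delta^2),\ \overline{s\,v^0}+O(\delta^2)\big).$$
In particular $g=\omega+O(\delta)$, and $J_0>0$ by Proposition 4(3). Exchanging the two ends gives $J_2>0$.

Since $g_X$ and $g_Y$ are $O(\delta)$, we may replace the last argument in $J_1$ by $\omega$, and $f$ by its limit, with error $O(\delta^2)$. Using (9),
$$J_1=-\operatorname{Im}\big(s(u^0_Xv^0_Y-u^0_Yv^0_X)\big)+O(\delta^2)
=\operatorname{Re}\big(s[u^0,v^0]\big)+O(\delta^2)=\frac\delta\kappa+O(\delta^2).$$
This is positive because $\kappa>0$. ∎

We now have an equivariant map $D$ over all of $\mathcal O^+$, which is an orientation-preserving immersion on each tetrahedron and each prism. We check that it has no unwanted branching.

At any point, the tangent cones of the adjacent cells define a spherical cone metric on the link, which is a 2-sphere. Its only possible cone points are the directions of edges.

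- Interior edges of main pieces have the required angles, by Proposition 4.
- At an edge in the end of a neck, the main piece contributes less than $2\pi$, and each of the two prisms contributes less than $\pi$. The total is a positive multiple of $2\pi$, so it is $2\pi$.
- Consider an edge $\{x\}\times[0,1]$ not in $L$. It gives the only possible cone point in the link of $(x,0)$. By (R4) its angle is $2\pi$ there, and hence along the whole edge by continuity.
- If $\{x\}\times[0,1]$ lies in $L$, the link of $(x,0)$ has exactly one other cone point, of angle $2\pi/n-\delta$. By (R4) this link is the standard suspension. So the strand continues straight, with the same angle.

Thus near each point $D$ induces a piecewise smooth map to $\mathbb H^3$, or to the hyperbolic cone of angle $2\pi/n-\delta$ about a geodesic, which is a homeomorphism on tangent cones. It preserves orientation on every cell and has local degree one, so it is a local homeomorphism.

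Pulling back the metric gives a hyperbolic cone structure on $\mathcal O^+$. If there are twisted pieces, $\sigma$ is an isometry, and its fixed circles become geodesics of cone angle $\pi$ in the quotient. These are the rings.

This proves the existence statement and part 1 of Theorem B. Strands have bounded length in the main pieces. The two frames of a neck differ by $z\mapsto sz$, so each strand crossing it has length
$$\log(1/|s|)+O(1)=\log(1/\delta)+O(1).$$
This proves part 3. It also shows, in all cases, that the length of any component meeting $F$ tends to infinity.

## 7. The ideal point

### Proof of Theorem B(2)

Let $\mathcal K$ be the field of meromorphic germs in $\sqrt\delta$. Every meromorphic germ in $\delta$ has a square root in $\mathcal K$. So the images under $\rho_\delta$ of generators of $\pi_1M$ lift to $SL_2(\mathcal K)$. Each relator then has constant value $\pm I$. By (R5), applied at one small $\delta_0>0$, the signs can be chosen to give a representation $\pi_1M\to SL_2(\mathcal K)$. Let $\chi_\delta$ be its character.

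By (R3), $\chi_{\delta_0}$ is a smooth point of $X(M)$ lying on a canonical component $X_0$, and the meridian traces are local coordinates there. Along our family these traces are $\pm2\cos(\pi/n_K-\delta/2)$, or $0$ for rings. They are rational functions of $e^{i\delta/2}$, so they lie on an algebraic curve. The preimage of this curve in $X(M)$ is one-dimensional at $\chi_{\delta_0}$. By the identity theorem, all $\chi_\delta$ lie on an irreducible algebraic curve $\mathcal C\subset X_0$.

The map $\sqrt\delta\mapsto\chi_\delta$ is meromorphic, so it extends over $0$ to the smooth projective model of $\mathcal C$. The limit is an ideal point, because the length of some component of $L$, and hence the trace of its longitude, is unbounded.

Let $T$ be the Bruhat–Tits tree of $SL_2(\mathcal K)$. In its own frame, the group of a main piece has holomorphic entries, so it fixes the standard vertex. It fixes no other point, because its reduction $\rho_0$ is irreducible. The frames at the ends of a neck differ by $\operatorname{diag}(s^{1/2},s^{-1/2})$. By (9), the two vertices are at distance 2.

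Send each lift of a main piece to its vertex, and send each lift of a neck linearly in $t$ onto the segment between the two vertices. This construction is $\sigma$-invariant, so it defines an equivariant map $\widetilde M\to T$. The preimage of the edge midpoints consists of one parallel copy of each component of $F'$ that bounds a twisted piece, and two copies of every other component.

Finally we compare $T$ with the Culler–Shalen tree of the ideal point. Their length functions are proportional, since both are computed from orders of poles of traces. No end of $T$ is fixed, since the group of a main piece fixes just one point. Hence the minimal subtrees agree up to scaling [CM].

The unique fixed points of the main pieces lie in the minimal subtree. Neither action has inversions, so these points are vertices of both trees. The same holds for the midpoint of a segment reversed by a group element. Thus the same map shows that the ideal point detects $F'$. ∎

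### Proof of Theorem A

Multiplication by sign characters permutes the canonical components transitively and does not change the actions on trees. For existence, it therefore suffices to treat one canonical component.

**Existence.** If there is a main piece, apply Theorem B. Otherwise, minimality of $F$ leaves two cases: one product piece glued to itself, or two twisted pieces. In the first case $F'$ is a fibre. In the second it is a semi-fibre, unless there is a ring.

If there is a ring, raise the order of one ring to 3, as in [PP]. Fibre its piece by curves parallel to the ring. The base becomes a polygon with one ideal vertex and a centre of order 3, so it has Euler characteristic $-1/6$. The involution of the other twisted piece does not preserve the fibre slope, since otherwise $\mathcal O$ would be Seifert fibred and $F$ would be empty. So (T) holds. The proof of Theorem B used only the description of the pieces and (T), so it applies, with the same $M$ and $F'$.

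**The exceptions.** Suppose $F'$ is a fibre or a semi-fibre. Then $H=\pi_1F'$ is a finitely generated normal subgroup of $\pi_1M$. It is nonabelian and free, so the complete holonomy is irreducible on it. Let $R\subset\mathbb C[X_0]$ be the finitely generated algebra of trace functions of $H$. We claim that every trace function on $X_0$ is integral over $R$.

Let $E$ be the function field of a component of the representation variety dominating $X_0$. If $\operatorname{tr}\gamma$ is not integral over $R$, some discrete valuation of $E$ is nonnegative on $R$ and negative on $\operatorname{tr}\gamma$. Consider the tautological action on the tree of this valuation. The fixed set of $H$ is nonempty, because its traces are integral. It is bounded, because $H$ spans the matrix algebra $M_2(E)$. By normality, $\pi_1M$ preserves this set and fixes its centre. This contradicts the negative valuation of $\operatorname{tr}\gamma$, and proves the claim.

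At an ideal point detecting $F'$, all traces of $H$ are finite. If the curve lay in $X_0$, the claim would make every trace finite there, which is impossible.

Finally, $S^3$ contains neither a non-separating sphere nor a projective plane. So neither exception occurs in $S^3$. ∎

### Proof of Corollary C

A knot in $S^3$ has no product or twisted pieces. By Theorem B, a meridian eigenvalue $\mathsf M=\pm e^{\pm i(\pi-\delta)/2}$ is paired with a longitude eigenvalue satisfying $|\mathsf L|\asymp\delta^{-2k}$, since $K$ has length $4k\log(1/\delta)+O(1)$. This gives the first assertion.

Let $a(\mathsf M)$ be the leading coefficient of $A_0$ in $\mathsf L$. Then $a(\mathsf M)\mathsf L$ is a root of a monic polynomial with bounded coefficients, so it is bounded. Hence $a$ vanishes to order at least $2k$ at $i$ or $-i$. Its coefficients are rational, so $(\mathsf M^2+1)^{2k}$ divides it. ∎

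## 8. Proof of Proposition D

Let $\mathcal T$ be the Montesinos tangle $\frac13+\frac13+\frac13$, rotated by a quarter turn in the plane of the diagram. Join three copies of $\mathcal T$ in a cyclic chain, symmetrically under a rotation $\varphi$ of order 3. The strands of $\mathcal T$ join diagonally opposite endpoints, so the result is a knot. Its diagram is reduced, prime and alternating, and is not that of a $(2,n)$ torus knot. So the knot is hyperbolic [Me].

Let $C_1,C_2,C_3$ bound the three tangles. With order 2, each tangle is Seifert fibred over a quadrilateral with three angles $\pi/3$ and one ideal vertex. The remaining piece fibres over an ideal triangle. The quarter turn makes the fibre slopes differ along each $C_j$. Thus these three spheres form the Bonahon–Siebenmann family.

The symmetry $\varphi$ acts trivially on each canonical curve $X_0$, by a standard argument (compare [LP]). By Mostow rigidity it permutes the two lifts of the complete holonomy character. It fixes each of them, since they have different meridian traces. It also preserves the meridian trace, which is a local coordinate there.

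Suppose an ideal point of $X_0$ detects one sphere $C_j$ alone. Then all traces of the group of the outside of $C_j$ are finite at that point. By symmetry, the same holds at the same point for all three spheres.

Any two Wirtinger generators lie in the group of the outside of one of the three spheres. So all the generators and all their pairwise products have fixed points in the tree. By Serre's lemma [Se, I.6.5], the whole group has a fixed point. This is impossible at an ideal point. ∎
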